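# Discrete Wente tori: discrete constant mean curvature tori in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Leschke and Ogata gave closed-form discrete constant mean curvature (cmc) cylinders and closed-form discrete isothermic tori. We construct closed-form discrete cmc *tori* in $\mathbb R^3$. Both periods can be closed for every rational rotation number in $(0,1)$ and every admissible grid with at least $5\times3$ cells per fundamental piece. Under refinement the tori are immersed and converge at second order to the Wente tori. Each has doubly periodic cmc Darboux transforms for all admissible spectral parameters. We also obtain discrete cmc tori in $\mathbb H^3$ and $\mathbb S^3$.

## 1. Introduction

### Definitions

We use the definitions of [BP, HHP], as in [CLO], writing $a=-1/\mu$ for their factorising function $\mu$. For points of $\mathbb R^3$, viewed as imaginary quaternions, put
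$$\operatorname{cr}(f_1,f_2,f_3,f_4)=(f_1-f_2)(f_2-f_3)^{-1}(f_3-f_4)(f_4-f_1)^{-1}.$$

- A net $f:\mathbb Z^2\to\mathbb R^3$ is *isothermic* if there are nonzero real edge labels $a$, equal on opposite edges of each face, such that $\operatorname{cr}(f_1,f_2,f_3,f_4)=a_{12}/a_{14}$ on each face.
- It is *cmc* with mean curvature $H$ if there is also a net $f^*$ with $df^*=a\,df/|df|^2$ on all edges and $|f^*-f|=1/H$.
- A net $\hat f$ is a *Darboux transform* with parameter $\nu$ if $\operatorname{cr}(f_i,f_j,\hat f_j,\hat f_i)=-\nu a_{ij}$ on all edges.

A *torus* is a doubly periodic net. The cmc-preserving Darboux transforms of [HHP] are those with $|\hat f-f^*|^2=H^{-2}-\nu^{-1}$. This requires $\nu<0$ or $\nu\ge H^2$, and we call such $\nu$ *admissible*.

### Previous results

Cho, Leschke and Ogata [CLO] reduced the monodromy problem for Darboux transforms to one curvature line. Using resonance values of $\nu$, they found closed-form discrete cmc cylinders in $\mathbb R^3$ and isothermic tori in $\mathbb S^3$.

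Hoffmann and Szewieczek [HS] then constructed discrete isothermic tori with a family of planar or spherical curvature lines. Leschke, Pedit and Rossman [LPR] obtained full isothermic tori in every $\mathbb R^n$ from closed paths in Bianchi cubes. That device can also be applied to cmc-preserving transforms, but it gives neither constant cross-ratio nor approximation of a smooth torus. Raujouan, Rossman and Suda [RRS] constructed discrete annuli of constant negative Gauss curvature.

These works do not solve the period problem for discrete versions of the cmc tori of Wente [We], Abresch [A] and Walter [Wa]. To my knowledge, no closed form or existence proof for such nets has been given.

### The nets

Let $k,l>0$ with $k^2+l^2<1$, and let $k',l'$ be the complementary moduli. Write $K=K(k)$, $E=E(k)$ and $L=K(l)$ for the complete elliptic integrals. Define positive constants by
$$\gamma^2=\frac{kl}{k'l'}<1,\qquad \rho^2=\frac{(1-\gamma^2)(k^2+k'^2\gamma^2)}{\gamma^2},\qquad \kappa=\frac{k}{\gamma l'},\qquad \lambda=\frac\rho\kappa .$$

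The functions of $u$ that we use are
$$S=\operatorname{sn}(u,k),\quad C=\operatorname{cn}(u,k),\quad D=\operatorname{dn}(u,k),\quad \mathcal E(u)=\int_0^uD^2 .$$
The functions of $v$ are
$$Y=\gamma\operatorname{cn}(v,l),\quad W=\frac k{l'}\operatorname{sn}(v,l)\operatorname{dn}(v,l),\quad P=\sqrt{1-Y^2},\quad Q=\sqrt{k^2+k'^2Y^2},$$
$$w(v)=\lambda\int_0^v\frac{Y^2}{P^2Q^2},\qquad \zeta=\frac QP\,e^{iw},\qquad \chi=\frac{\rho Y+iW}{PQ}\,e^{iw}.$$

In $\mathbb R^3=\mathbb C\times\mathbb R$ put
$$F^\pm(u,v)=\Big(\pm\chi+2\rho\,\zeta\,\frac{C\mp Y}{1\mp CY},\ \ \rho\,(u-2\mathcal E(u))\mp\frac{2\rho\,SDY}{1\mp CY}\Big).\tag{1}$$
Let $\mathbb F^\pm(u,v,\theta,z)$ be the point $F^\pm(u,v)$ rotated by $\theta$ about the vertical axis and translated by $z$ along it.

Write $T_k(h)=\operatorname{sn}(h,k)/(1+\operatorname{cn}(h,k))$. For $0<h<2K$ and $0<\eta<2L$ set
$$b(h)=\rho\big(2\mathcal E(h)-h-2T_k(h)\operatorname{dn}(h,k)\big),\qquad \varepsilon(\eta)=w(L-\tfrac\eta2)-w(L+\tfrac\eta2).$$
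A *step* is a vector of $\mathbb R^4$ of one of the following two kinds, with the *label* shown:
$$\mathbf s(h)=(h,0,0,b(h)),\qquad \alpha(h)=4\rho^2T_k(h)^2;$$
$$\mathbf s'(\eta)=(0,\eta,\varepsilon(\eta),0),\qquad \beta(\eta)=-\frac{4\rho^2T_l(\eta)^2}{\kappa^2+\rho^2T_l(\eta)^2}.$$

An *admissible $M\times N$ grid* consists of numbers $x_0,\dots,x_{M-1}$ and $y_0,\dots,y_{N-1}$ in $(0,\frac12)$ with $\sum x_m=\sum y_n=1$, extended periodically. Put $h_m=4Kx_m$ and $\eta_n=4Ly_n$. Starting from any $\mathbf p_{0,0}\in\mathbb R^4$, define
$$\mathbf p_{m+1,n}=\mathbf p_{m,n}+\mathbf s(h_m),\quad \mathbf p_{m,n+1}=\mathbf p_{m,n}+\mathbf s'(\eta_n),\qquad f=\mathbb F^+(\mathbf p),\quad f^*=\mathbb F^-(\mathbf p).\tag{2}$$
For the uniform grid and $\mathbf p_{0,0}=0$ this reads
$$f_{m,n}=\mathbb F^+\big(mh,\ n\eta,\ n\,\varepsilon(\eta),\ m\,b(h)\big),\qquad h=4K/M,\quad \eta=4L/N .$$

Finally, define the period functions
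$$\Phi(k)=\sum_{m=0}^{M-1}\big(\mathcal E(h_m)-T_k(h_m)\operatorname{dn}(h_m,k)\big)-4E,\qquad \Theta(k,l)=w(4L)+\sum_{n=0}^{N-1}\varepsilon(\eta_n).$$

### New results

Throughout, $r\in(0,1)$ is a rational number with denominator $q$.

**Theorem A (cmc tori).** For every admissible grid with $M\ge5$ and $N\ge3$, the equations
$$\Phi(k)=0,\qquad \Theta(k,l)=2\pi r\tag{3}$$
have a solution. For each solution, (2) is a discrete cmc net with $H=\frac12$, and
$$f_{m+M,n}=f_{m,n}=f_{m,n+qN}.$$
Its cross-ratios $\alpha(h_m)/\beta(\eta_n)$ are negative, and they are constant for uniform grids. For uniform grids with $M=3$ or $4$, (3) has no solution.

**Theorem B (convergence).** There is a smooth cmc torus $\mathcal W_r:\mathbb R^2/(\mathbb Z\times q\mathbb Z)\to\mathbb R^3$ with the following property. Let $\Delta=\max\{x_m,y_n\}$ and $\mathbf p_{0,0}=0$. As $\Delta\to0$, the solution of (3) can be chosen so that
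$$f_{m,n}=\mathcal W_r(x_0+\dots+x_{m-1},\ y_0+\dots+y_{n-1})+O(\Delta^2)$$
uniformly. For small $\Delta$, the net is an immersed polyhedral torus with convex faces.

**Theorem C (Darboux transforms).** For every admissible $\nu$, each torus of Theorem A has a Darboux transform with parameter $\nu$ that is a cmc torus of the form (2) with the same periods.

**Theorem D (space forms).** Given $r$, $M\ge5$ and $N\ge3$, there is $H_0$ such that for every $H>H_0$, both $\mathbb H^3$ and $\mathbb S^3$ contain a discrete cmc-$H$ torus with periods $M$ and $qN$ and constant negative cross-ratio. Up to scale, it is a Lawson correspondent of a net (2).

We do not claim uniqueness in (3) or immersedness on coarse grids. Theorem D is an existence statement without a closed form.

The surfaces (1) are a form of the separated-variable cmc surfaces of Abresch and Walter, and the $\mathcal W_r$ are the classical Wente tori, possibly doubly covered. Our main observation is that a parameter shift of (1), followed by a suitable rigid motion, is exactly a Darboux transform. This is in the spirit of discretisation by permutability [BP] and of the Darboux transforms attached to spectral curves [CLP]. The rigid motions change the periods, so the period problem must be solved anew.

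## 2. Identities

**Lemma 1.** Let $u_1=u_0+h$ with $0<h<2K$, and let $T=T_k(h)$. With subscripts denoting values at $u_0$ and $u_1$,
$$S_1D_0-S_0D_1=T(C_0+C_1),\qquad T(S_1D_0+S_0D_1)=C_0-C_1,\tag{4}$$
$$g:=\mathcal E(u_1)-\mathcal E(u_0)-\mathcal E(h)+T\operatorname{dn}h=T(D_0D_1-k^2S_0S_1).\tag{5}$$

*Proof.* Let $s,c,d$ be $\operatorname{sn}h,\operatorname{cn}h,\operatorname{dn}h$, so that $T=s/(1+c)=(1-c)/s$. We use the classical addition formulas
$$\operatorname{cn}(x+y)=\operatorname{cn}x\operatorname{cn}y-\operatorname{sn}x\operatorname{sn}y\operatorname{dn}(x+y),$$
$$\operatorname{dn}(x+y)=\operatorname{dn}x\operatorname{dn}y-k^2\operatorname{sn}x\operatorname{sn}y\operatorname{cn}(x+y),$$
$$\mathcal E(x+y)=\mathcal E(x)+\mathcal E(y)-k^2\operatorname{sn}x\operatorname{sn}y\operatorname{sn}(x+y).$$
The first gives $C_1=cC_0-sS_0D_1$ and $C_0=cC_1+sS_1D_0$. Their sum and difference give (4). The other two give $d=D_0D_1+k^2cS_0S_1$ and $g=Td-k^2sS_0S_1$, hence (5). ∎

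From the definition of $W$,
$$W^2=\frac{k^2}{l'^2}\Big(1-\frac{Y^2}{\gamma^2}\Big)\Big(l'^2+\frac{l^2Y^2}{\gamma^2}\Big)=k^2+BY^2-k'^2Y^4,\qquad B=\kappa^2(l^2-l'^2).\tag{6}$$
As a quadratic in $Y^2$, the expression $P^2Q^2-\rho^2Y^2$ has the same constant and leading coefficients, and it also vanishes at $Y^2=\gamma^2$. Together with $\kappa^4l^2l'^2=k^2k'^2$, this gives
$$\rho^2Y^2+W^2=P^2Q^2,\qquad B=k'^2-k^2-\rho^2,\qquad \kappa^4=B^2+4k^2k'^2.\tag{7}$$
So we may write $\chi=e^{i(w+\psi)}$, where $\psi=\arg(\rho Y+iW)$. Put
$$\xi=\chi\bar\zeta=(\rho Y+iW)/P^2.$$

We have $Y'=-W/\kappa$, $\;W'=-(BY-2k'^2Y^3)/\kappa$ and $(\log(Q/P))'=YY'/(P^2Q^2)$. It follows that
$$\psi'=\lambda\frac{k^2+k'^2Y^4}{P^2Q^2},\qquad \chi'=i\lambda\frac{1+Y^2}{P^2}\chi,\qquad \rho\zeta'=i\lambda\frac{Y}{P^2}\chi.\tag{8}$$

Set
$$\Lambda=1-C^2Y^2=D^2P^2+S^2Q^2,\qquad \varphi=\frac{1+CY}{1-CY}>0,\qquad \mathbf n=\tfrac12(F^+-F^-).$$
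From (1),
$$\Lambda\mathbf n=(\Lambda\chi-2\rho S^2Y\zeta,\ -2\rho SDY).\tag{9}$$
The squared length of this vector is
$$\Lambda^2-4\rho^2S^2Y^2\Lambda/P^2+4\rho^2S^2Y^2(S^2Q^2/P^2+D^2)=\Lambda^2.$$
Hence $|\mathbf n|=1$, that is,
$$|F^+-F^-|=2.\tag{10}$$

## 3. Edges

**Proposition 2.** Let $\mathbf s$ be a step of either kind, with label $a$. Let $e^\pm=\mathbb F^\pm(\mathbf p+\mathbf s)-\mathbb F^\pm(\mathbf p)$, and let subscripts $0,1$ denote values at $\mathbf p$ and $\mathbf p+\mathbf s$. Then
$$|e^+|^2=|a|\,\varphi_0\varphi_1,\qquad e^-=a\,\frac{e^+}{|e^+|^2}.$$

*Proof.* We may assume $\theta=z=0$ at $\mathbf p$. It suffices to find a vector $V$ with
$$e^+=\frac{V}{(1-C_0Y_0)(1-C_1Y_1)},\quad e^-=\frac{\operatorname{sgn}(a)\,V}{(1+C_0Y_0)(1+C_1Y_1)},\quad |V|^2=|a|\Lambda_0\Lambda_1.\tag{11}$$

**The step $\mathbf s(h)$.** Here $Y_0=Y_1=Y$. With $T=T_k(h)$, take
$$V=-2\rho T\big(e^{iw}PQ(S_0D_1+S_1D_0),\ \ D_0D_1P^2-S_0S_1Q^2\big).$$
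Then
$$|V|^2=4\rho^2T^2\,|(D_0P+iS_0Q)(D_1P+iS_1Q)|^2=\alpha\Lambda_0\Lambda_1.$$
It is enough to check the formula for $e^+$, since the one for $e^-$ follows on replacing $Y$ by $-Y$.

The horizontal part of $(1-C_0Y)(1-C_1Y)e^+$ is $2\rho\zeta P^2(C_1-C_0)$. By (4), this is the horizontal part of $V$.

With $g$ as in (5), the vertical parts agree exactly when
$$g(1-C_0Y)(1-C_1Y)+Y\big[S_1D_1(1-C_0Y)-S_0D_0(1-C_1Y)\big]=g-TY^2(D_0D_1+k'^2S_0S_1).$$
The constant terms in $Y$ agree. The linear terms agree because, by (4) and (5),
$$g(C_0+C_1)=(S_1D_0-S_0D_1)(D_0D_1-k^2S_0S_1)=S_1D_1-S_0D_0 .$$
For the quadratic terms, multiply by $C_0+C_1$, which vanishes only at isolated $u_0$. Using the last identity, (4) and $D^2-k'^2S^2=C^2$, both coefficients become $S_0D_0C_1^2-S_1D_1C_0^2$.

**The step $\mathbf s'(\eta)$.** Here $C_0=C_1=C$ and $v_1=v_0+\eta$. Put $T=T_l(\eta)$ and
$$\Pi=Y_0Y_1,\quad \Sigma=Y_0+Y_1,\quad \delta=Y_1-Y_0,$$
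$$\Omega_j=2\rho(1+\Pi)\zeta_j-\Sigma\chi_j=\chi_j\big(2\rho(1+\Pi)\bar\xi_j-\Sigma\big)\qquad(j=0,1).$$

*(i) The modulus of $\Omega_j$.* Since $(1+\Pi)Q_j^2-\Sigma Y_j=P_j^2(k^2-k'^2\Pi)$, we have
$$|\Omega_0|^2=|\Omega_1|^2=\Sigma^2+4\rho^2(1+\Pi)(k^2-k'^2\Pi).$$
Let
$$U=2k^2+B(Y_0^2+Y_1^2)-2k'^2\Pi^2=P_0^2Q_1^2+P_1^2Q_0^2-\rho^2(Y_0^2+Y_1^2).$$
By the factorisation (6), $U=(k/l')^2(\operatorname{sn}^2v_0\operatorname{dn}^2v_1+\operatorname{sn}^2v_1\operatorname{dn}^2v_0)$. Squaring the identities (4) for the modulus $l$ therefore gives
$$U-2W_0W_1=\kappa^2T^2\Sigma^2,\qquad U+2W_0W_1=\kappa^2\delta^2/T^2.$$
Consequently
$$X:=P_0^2P_1^2|\xi_1-\xi_0|^2=U-2W_0W_1+\rho^2\delta^2=\kappa^2T^2\Sigma^2+\rho^2\delta^2 .$$
This is positive, because $Y_0$ and $Y_1$ cannot both vanish when $0<\eta<2L$.

Now use $4\Pi=\Sigma^2-\delta^2$, $\;2(Y_0^2+Y_1^2)=\Sigma^2+\delta^2$ and (7). We obtain
$$|\Omega_j|^2=2\rho^2U+\rho^4\delta^2+\kappa^4\Sigma^2=(\rho^2+\kappa^2/T^2)\,X>0.\tag{12}$$

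*(ii) We have $\Omega_0=e^{i\varepsilon(\eta)}\Omega_1$.* Let a dot denote $d/dv_0$ with $\eta$ fixed. From (8) and $2(1+\Pi)Y_0-\Sigma(1+Y_0^2)=-\delta P_0^2$, we get
$$\dot\Omega_0=\chi_0\big(2\rho\dot\Pi\bar\xi_0-\dot\Sigma-i\lambda\delta\big).$$
Also $\dot\Pi\Sigma-\dot\Sigma(1+\Pi)=(W_0P_1^2+W_1P_0^2)/\kappa$. Hence
$$\begin{aligned}\lambda^{-1}\operatorname{Im}(\dot\Omega_0\bar\Omega_0)&=2W_0W_1+\frac{2W_0^2P_1^2-2\rho^2\delta(1+\Pi)Y_0}{P_0^2}+\delta\Sigma\\&=2W_0W_1-2\rho^2\Pi+P_0^2Q_1^2+P_1^2Q_0^2 .\end{aligned}$$
The second line uses (7) and the identities
$$Y_0P_1^2+\delta(1+\Pi)=Y_1P_0^2,\qquad \delta\Sigma=P_0^2Q_1^2-P_1^2Q_0^2.$$

The result is symmetric in the two indices, so the same computation gives the same value for $\Omega_1$. By (12), $\Omega_0/\Omega_1$ is therefore constant. At $v_0=L-\eta/2$ we have $\Sigma=0$, and so $\Omega_0/\Omega_1=\zeta_0/\zeta_1=e^{i\varepsilon(\eta)}$.

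*(iii) The vector $V$.* From now on, absorb the rotation by $\varepsilon(\eta)$ into $\chi_1,\zeta_1,\mathbf n_1$. Then $\Omega_0=\Omega_1=:\Omega$.

The horizontal parts of the two endpoints are $(\pm G_j+CJ_j)/(1\mp CY_j)$, where
$$G_j=\chi_j-2\rho Y_j\zeta_j,\qquad J_j=2\rho\zeta_j-Y_j\chi_j.$$
We have $J_0-Y_1G_0=\Omega=J_1-Y_0G_1$. So the terms linear in $C$ cancel in the numerator of the difference, and the first two formulas of (11) hold with
$$V=\big(G_1-G_0-C^2(Y_0J_1-Y_1J_0),\ -2\rho SD\,\delta\big).$$

*(iv) The length of $V$.* By continuity we may assume $\Pi\Sigma\delta\ne0$. From (iii),
$$\mathbf n_1-\mathbf n_0=\tfrac12(e^+-e^-)=\frac{1+C^2\Pi}{\Lambda_0\Lambda_1}V.$$
Since $|\mathbf n_j|=1$, the vector $V$ is orthogonal to $\mathbf n_0+\mathbf n_1$. Therefore
$$(1+C^2\Pi)|V|^2=2\Lambda_0\langle V,\Lambda_1\mathbf n_1\rangle=-2\Lambda_1\langle V,\Lambda_0\mathbf n_0\rangle .$$
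By (9) and $S^2D^2=(1-C^2)(k'^2+k^2C^2)$, the quantities $|V|^2$ and $\langle V,\Lambda_j\mathbf n_j\rangle$ are polynomials in $C^2$ of degree at most two. The linear polynomials $1+C^2\Pi$, $\Lambda_0$ and $\Lambda_1$ are pairwise coprime. So $\Lambda_0\Lambda_1$ divides $|V|^2$, and the quotient is independent of $u$.

We evaluate the quotient at $u=0$, where $C=1$. The equation $\Omega_0=\Omega_1$ says that $2\rho(1+\Pi)(\zeta_1-\zeta_0)=\Sigma(\chi_1-\chi_0)$. This gives
$$V=\Big(\frac{P_0^2P_1^2(\chi_1-\chi_0)}{1+\Pi},\,0\Big).$$
From $\Omega/\chi_j=2\rho(1+\Pi)\bar\xi_j-\Sigma$ we get $|\Omega|\,|\chi_1-\chi_0|=2\rho(1+\Pi)|\xi_1-\xi_0|$. By (12),
$$\frac{|V|^2}{\Lambda_0\Lambda_1}=\frac{4\rho^2X}{|\Omega|^2}=-\beta(\eta).$$
This proves (11). ∎

## 4. Faces

**Proposition 3.** Let $\mathbf s_1,\mathbf s_2$ be steps, of the same or different kinds, with labels $a_1,a_2$. For every $\mathbf p$, the images under $\mathbb F^+$ of
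$$\mathbf p,\quad \mathbf p+\mathbf s_1,\quad \mathbf p+\mathbf s_1+\mathbf s_2,\quad \mathbf p+\mathbf s_2$$
have cross-ratio $a_1/a_2$.

*Proof.* Call the images $f_1,\dots,f_4$. Put $e_1=f_2-f_1$, $e_2=f_3-f_2$, $e_1'=f_3-f_4$ and $e_2'=f_4-f_1$. By Proposition 2 these vectors are nonzero. The quadrilaterals given by $\mathbb F^+$ and $\mathbb F^-$ both close up, so
$$e_1+e_2=e_1'+e_2',\qquad \frac{a_1e_1}{|e_1|^2}+\frac{a_2e_2}{|e_2|^2}=\frac{a_1e_1'}{|e_1'|^2}+\frac{a_2e_2'}{|e_2'|^2}.$$

Suppose first that $(|e_1|,|e_2|)\ne(|e_1'|,|e_2'|)$. Then the two linear relations are independent, so the points are coplanar. Also $e:=e_1'-e_1=e_2-e_2'$ is nonzero. Identify the plane with $\mathbb C$ and conjugate the second relation. It becomes
$$\frac{a_1e}{e_1e_1'}=\frac{a_2e}{e_2e_2'}.$$
Thus the cross-ratio $e_1e_1'/(e_2e_2')$ equals $a_1/a_2$.

By continuity, it remains to show that this case occurs for a dense set of $\mathbf p$. Otherwise Proposition 2 gives $\varphi_1\varphi_2=\varphi_3\varphi_4$ and $\varphi_2\varphi_3=\varphi_1\varphi_4$ on an open set. Then $\varphi_1=\varphi_3$ and $\varphi_2=\varphi_4$ there, and by analyticity everywhere. So $CY$ is invariant under $\mathbf s_1\pm\mathbf s_2$, and hence under $2\mathbf s_1$. This is false, because $0<2h<4K$ and $0<2\eta<4L$. ∎

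By (10) and Propositions 2 and 3, **every net (2) is a discrete cmc net with $H=\frac12$ and labels $\alpha(h_m)>0>\beta(\eta_n)$.**

## 5. The period problem

### Proof of Theorem A

The shift $u\mapsto u+4K$ translates $F^\pm$ vertically by $\rho(4K-8E)$. The shift $v\mapsto v+4L$ rotates $F^\pm$ by $w(4L)$. Adding the contributions of the steps, we find:

- $m\mapsto m+M$ translates $f$ and $f^*$ vertically by $2\rho\,\Phi(k)$;
- $n\mapsto n+N$ rotates $f$ and $f^*$ by $\Theta(k,l)$.

So (3) implies the stated periodicity. It remains to solve (3).

*The translation.* As $k\to0$, we have $\Phi(k)\to-\sum_m\tan\pi x_m<0$.

Now let $k\to1$. Then $K\to\infty$ and $E\to1$. Pointwise, $\operatorname{cn}$ and $\operatorname{dn}$ tend to $\operatorname{sech}$, and $\mathcal E$ tends to $\tanh$. The number $\tilde h=\min(h_m,2K-h_m)$ lies in $(0,K]$ and tends to infinity. By monotonicity on $[0,K]$,
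$$\operatorname{cn}\tilde h\to0,\qquad \operatorname{dn}\tilde h\to0,\qquad \mathcal E(\tilde h)\to1 .$$
The same limits hold at $h_m$, by the symmetry $u\mapsto2K-u$ and the identity $\mathcal E(2K-u)=2E-\mathcal E(u)$. Thus
$$\lim_{k\to1}\Phi(k)=M-4 .$$
For $M\ge5$ the function $\Phi$ therefore has a zero. Fix one.

*The rotation.* As $l$ increases from $0$ to $k'$, the constant $\gamma$ increases from $0$ to $1$. Meanwhile
$$\rho^2=k^2\gamma^{-2}+k'^2-k^2-k'^2\gamma^2$$
decreases from $\infty$ to $0$, with negative derivative.

Over $[0,4L]$, the angle $\psi$ increases by $2\pi$. By (8), $dw/d\psi=(k^2Y^{-2}+k'^2Y^2)^{-1}$. Also $\rho^2\sec^2\psi=P^2Q^2/Y^2$, so
$$k^2Y^{-2}-k'^2Y^2=\rho^2\sec^2\psi+k^2-k'^2.$$
Therefore
$$\Theta_0(k,l):=w(4L)=\int_0^{2\pi}\frac{d\psi}{\sqrt{(\rho^2\sec^2\psi+k^2-k'^2)^2+4k^2k'^2}}.\tag{13}$$
By dominated convergence, $\Theta_0\to0$ as $l\to0$, and $\Theta_0\to2\pi$ as $l\to k'$.

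Each $\varepsilon(\eta_n)$ tends to $0$ at both ends:

- As $l\to0$, we have $\lambda\to1$ and $\gamma\to0$, so $w'\to0$ uniformly.
- As $l\to k'$, we have $\lambda\to0$. On the interval $|v-L|\le2Ly_n$, the function $P$ stays bounded away from $0$ because $y_n<\frac12$. Since $Q\ge k$, we get $w'\to0$ uniformly on that interval.

Hence $\Theta(k,\cdot)$ takes every value in $(0,2\pi)$, and (3) is solvable.

*Sharpness.* For a uniform grid,
$$\Phi=M\big(Z(h)-T_k(h)\operatorname{dn}h\big),$$
where $Z(h)=\mathcal E(h)-hE/K$ is Jacobi's zeta function. If $M=3$ or $4$, then $h\in[K,2K)$. There $Z(h)\le0$, so $\Phi<0$. ∎

### Proof of Theorem C

Let $\mathbf s$ be any step, with label $a$, and put $\hat f_{m,n}=\mathbb F^+(\mathbf p_{m,n}+\mathbf s)$. This is the net (2) with a different base point, so it is a cmc torus with the same periods. By Proposition 3,
$$\operatorname{cr}(f_i,f_j,\hat f_j,\hat f_i)=a_{ij}/a.$$
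Thus $\hat f$ is a Darboux transform with $\nu=-1/a$.

The label $\alpha$ takes all values in $(0,\infty)$, and $\beta$ takes all values in $(-4,0)$. This covers $\nu<0$ and $\nu>\frac14$. Letting $\eta\to2L$ gives $\nu=\frac14$, with $\hat f=f^*$. ∎

### An example in radicals

Take the uniform grid with $M=6$ and $N=4$. Let $c,d$ be $\operatorname{cn},\operatorname{dn}$ of $h=2K/3$. Summing (5) over $u_0=0,h,\dots,5h$ gives
$$\Phi=-2T_k(h)(2d^2+2d-1),$$
so $d=(\sqrt3-1)/2$. The addition formula for $\operatorname{cn}2h=-c$ gives $c=d/(1+d)=2-\sqrt3$. Hence
$$k^2=\frac{1-d^2}{1-c^2}=\frac{2+\sqrt3}4 .$$

Next, $\Theta=4(w(L)+\varepsilon(L))$. Part (ii) of the proof of Proposition 2, applied at $v_0=0$, shows that $e^{i\Theta/4}(2\rho k-i\gamma)$ is real. By continuity from $l\to0$,
$$\Theta=4\arctan\frac{\gamma}{2\rho k}.$$
For $r=\frac13$ this gives $\gamma^2=(5+2\sqrt3)/13$. The result is a cmc torus with periods $6$ and $12$ and constant cross-ratio $-2/\sqrt3$.

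## 6. Proof of Theorem B

Taylor expansion, together with $Y(L)=0$, gives
$$b(h)=O(h^3),\qquad \varepsilon(\eta)=O(\eta^3),\tag{14}$$
locally uniformly in $(k,l)$.

*The smooth surface.* Let $h,\eta\to0$ in Proposition 2. By (14),
$$|F^+_u|=\rho\varphi,\quad |F^+_v|=\lambda\varphi,\quad \mathbf n_u=\tfrac12(1-\varphi^{-2})F^+_u,\quad \mathbf n_v=\tfrac12(1+\varphi^{-2})F^+_v .$$
Since $|\mathbf n|=1$ and $\varphi\neq1$ on a dense set, $\mathbf n$ is normal to $F^+$. The symmetry $\langle\mathbf n_u,F^+_v\rangle=\langle\mathbf n_v,F^+_u\rangle$ then forces $F_u^+\perp F_v^+$. So $F^+$ is an immersion in curvature line coordinates with mean curvature $\frac12$.

The function $K-2E=\int_0^K(2k^2S^2-1)\,du$ has positive derivative in $k$. It is negative for $k^2\le\frac12$ and tends to $\infty$ as $k\to1$. So it has a unique zero $k_*$, which is simple and satisfies $k_*^2>\frac12$.

Because $k_*^2>k_*'^2$, differentiating (13) gives $\partial_l\Theta_0(k_*,l)>0$. So there is a unique $l_*$ with $\Theta_0(k_*,l_*)=2\pi r$. For these moduli, put
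$$\mathcal W_r(x,y)=F^+(4Kx,4Ly).$$
This map has periods $(1,0)$ and $(0,q)$.

*Convergence.* The sums $\sum x_m^3$ and $\sum y_n^3$ are at most $\Delta^2$. So near $(k_*,l_*)$, (14) gives
$$\Phi=2(K-2E)+O(\Delta^2),\qquad \Theta=\Theta_0+O(\Delta^2).$$
Apply the intermediate value theorem first in $k$ and then in $l$. This gives a solution of (3) with $(k,l)=(k_*,l_*)+O(\Delta^2)$.

For $0\le m\le M$ and $0\le n\le qN$, the coordinates $\theta$ and $z$ of $\mathbf p_{m,n}$ are $O(\Delta^2)$. Since $F^+$ is smooth in $(u,v,k,l)$, the stated estimate follows. In the same way, at corresponding points,
$$\frac{f_{m+1,n}-f_{m,n}}{x_m}=\partial_x\mathcal W_r+O(\Delta),\qquad \frac{f_{m,n+1}-f_{m,n}}{y_n}=\partial_y\mathcal W_r+O(\Delta).$$

*Immersedness.* For small $\Delta$, the four edge directions at each vertex are close to those of the orthogonal cross $\pm\partial_x\mathcal W_r,\ \pm\partial_y\mathcal W_r$. In particular, no face is collinear. Each face has negative cross-ratio, so it is a convex inscribed quadrilateral. It therefore lies in the planar sector spanned by its two edges at any of its vertices.

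Orthogonal projection to the tangent plane of $\mathcal W_r$ maps the four sectors at a vertex bijectively onto four sectors that tile the plane. So every vertex star is embedded. ∎

## 7. Proof of Theorem D

Deforming Euclidean cmc tori into a curved space is an idea of Umehara and Yamada [UY] in the smooth case. We use the light cone formalism of [BHRS].

### The formalism

Write $\mathbb R^{4,1}=\mathbb R^3\oplus\operatorname{span}(o,\infty)$, where $o,\infty$ are null and $\langle o,\infty\rangle=-1$. Lift $f$ to $\mathfrak f=o+f+\frac12|f|^2\infty$. For an edge with label $a$, define
$$\Gamma^t_{ji}X=X+\frac{ta}{\langle\mathfrak f_i,\mathfrak f_j\rangle}\Big(\langle X,\mathfrak f_i\rangle\mathfrak f_j-\frac{\langle X,\mathfrak f_j\rangle}{1+ta}\,\mathfrak f_i\Big).$$
This is the boost that multiplies $\mathfrak f_j$ by $1+ta$ and $\mathfrak f_i$ by $(1+ta)^{-1}$. We use the following from [BHRS].

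1. The net is isothermic with labels $a$ if and only if the connections $\Gamma^t$ are flat.
2. Suppose $\mathfrak q+ct\,\mathfrak z_i$ is $\Gamma^t$-parallel for all $t$, where $\mathfrak q$ and $c\neq0$ are constant and $\mathfrak z_i\perp\mathfrak f_i$ are unit vectors. Then, by definition, the net is cmc with $H=-\langle\mathfrak z,\mathfrak q\rangle$ in the space form $\{\langle X,X\rangle=0,\ \langle X,\mathfrak q\rangle=-1\}$ of curvature $-\langle\mathfrak q,\mathfrak q\rangle$. The constant $c$ can be absorbed into the labels.

### The Lawson correspondents

Take the net (2) for the uniform grid with $\mathbf p_{0,0}=0$, leaving $(k,l)$ free. With $\mathbf n=\frac12(f-f^*)$, put
$$\mathfrak z=\tfrac12\mathfrak f-\mathbf n-\langle\mathbf n,f\rangle\infty.$$
On an edge $e=f_j-f_i$ we have $\mathbf n_j-\mathbf n_i=\frac12(1-a/|e|^2)e$. Also $\langle\mathbf n_i+\mathbf n_j,e\rangle=0$. This is clear when $|e|^2\ne a$, and follows in general by continuity in the base point. Therefore
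$$\langle\mathfrak z_i,\mathfrak f_j\rangle=-\frac a4,\qquad \mathfrak z_j-\mathfrak z_i=\frac{a}{2|e|^2}(\mathfrak f_j-\mathfrak f_i).$$
Substituting these shows that $\infty+4t\mathfrak z$ is $\Gamma^t$-parallel.

For small $t$, define $A_i\in SO_0(4,1)$ by $A_{(0,0)}=\mathrm{id}$ and $A_j\Gamma^t_{ji}=A_i$. The Calapso transform $\mathfrak f^t=A\mathfrak f$ has the flat connections $s\mapsto A_j\Gamma_{ji}^{t+s}A_i^{-1}$, which correspond to the labels $a/(1+ta)$. Its cross-ratio is therefore constant and negative.

The vector $\mathfrak q^t=A_i(\infty+4t\mathfrak z_i)$ is constant, and $\mathfrak q^t+4sA\mathfrak z$ is parallel for these connections. So $\mathfrak f^t$ is cmc with mean curvature $\frac12-4t$ in a space form of curvature $4t-16t^2$. For $t<0$ it lies in one copy of hyperbolic space, because the $A_i$ preserve time orientation.

### Symmetries

By the parity properties of (1) and the periods computed in §5, the index involutions
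$$m\mapsto-m,\qquad m\mapsto M-m,\qquad n\mapsto-n,\qquad n\mapsto N-n$$
act on $(f,f^*)$ by reflections $\sigma_1,\dots,\sigma_4$ in planes. Their unit normals in $\mathbb R^{4,1}$ are
$$\mathfrak s_1=(0,1),\quad \mathfrak s_2=(0,1)+\rho\Phi\,\infty,\quad \mathfrak s_3=(i,0),\quad \mathfrak s_4=(ie^{i\Theta/2},0).$$

For each involution $\iota$ with reflection $\sigma$, we have $\Gamma^t_{\iota j,\iota i}=\sigma\Gamma^t_{ji}\sigma$. Hence $\sigma^t:=A_{\iota i}\,\sigma A_i^{-1}$ is independent of the vertex $i$. This formula shows that:

- $\sigma^t$ is an involution fixing $\mathfrak q^t$;
- $\mathfrak f^t_{\iota i}=\sigma^t\mathfrak f^t_i$;
- $\sigma_1^t$ and $\sigma_2^t$ commute with $\sigma_3^t$ and $\sigma_4^t$;
- $\sigma_1^t=\sigma_1$ and $\sigma_3^t=\sigma_3$.

By continuity, each $\sigma_j^t$ is the reflection in a unit vector $\mathfrak s_j^t\perp\mathfrak q^t$ that depends continuously on $(k,l,t)$. Commuting reflections have parallel or orthogonal normals. So, again by continuity, $\mathfrak s_1$ and $\mathfrak s_2^t$ are orthogonal to $\mathfrak s_3$ and $\mathfrak s_4^t$.

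### Closing the periods

Consider the equations
$$-\langle\mathfrak s_2^t,o\rangle=0,\qquad \langle\mathfrak s_3,\mathfrak s_4^t\rangle-\cos\pi r=0.\tag{15}$$
At $t=0$ the left sides are $\rho\Phi$ and $\cos\frac\Theta2-\cos\pi r$.

By §5 and analyticity, $\Phi$ changes sign at an isolated zero $k_0$, and $\Theta(k_0,\cdot)-2\pi r$ changes sign at an isolated zero $l_0$. Choose a small interval about $l_0$, and then a small interval about $k_0$. On the resulting closed rectangle, $0<\Theta<2\pi$. At $t=0$, each left side of (15) has strictly opposite signs on the corresponding pair of opposite sides.

These signs persist for small $|t|$. By the Poincaré–Miranda theorem, (15) then has a solution $(k,l)$ in the rectangle.

At this solution, $\mathfrak s_1$ and $\mathfrak s_2^t$ are both orthogonal to $o,\mathfrak q^t,\mathfrak s_3,\mathfrak s_4^t$. These four vectors are independent throughout the rectangle at $t=0$, and hence for small $|t|$. Thus $\sigma_2^t=\sigma_1$, which gives $\mathfrak f^t_{m+M,n}=\mathfrak f^t_{m,n}$.

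By the second equation of (15), $\sigma_4^t\sigma_3$ is a rotation through $2\pi r$. This gives $\mathfrak f^t_{m,n+qN}=\mathfrak f^t_{m,n}$.

Finally, rescale the ambient curvature to $\operatorname{sgn}t$. The mean curvature becomes
$$\frac{\frac12-4t}{\sqrt{|4t-16t^2|}},$$
which takes all sufficiently large values as $t\to0$ from either side. ∎
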